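\documentclass{amsart}
\usepackage[all,cmtip]{xy}
\usepackage{mathtools, amsthm, amsfonts}
\usepackage{enumitem}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary proof of the decomposition of $\Omega^3S^{17}\{2\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Amelotte's $2$-local decomposition $\Omega^3S^{17}\{2\}\simeq W_4\times\Omega W_8$ using only the homotopy theory of the 1950s. Here $W_n$ is the fibre of the double suspension $S^{2n-1}\to\Omega^2S^{2n+1}$. The main step is an explicit extension of the suspended Hopf map $S^{16}\to S^9$ over $\Omega S^{17}$. Together with a short proof of Richter's factorization of the squaring map, this reduces the decomposition to a counting argument. No homology operations are needed.
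\end{abstract}

\maketitle

\section{Introduction}

Write $\Omega^kS^m\{p\}$ for the homotopy fibre of the $p^{th}$ power map on $\Omega^kS^m$, and $W_n$ for that of the double suspension $E^2:S^{2n-1}\to\Omega^2S^{2n+1}$. In a few dimensions the first kind of space splits into factors related to the second. The earliest example is the $p$-local equivalence $\Omega^2S^{2p+1}\{p\}\simeq\Omega^2S^3\langle3\rangle\times W_p$, due to Selick \cite{S1,S2} for odd $p$ and to Cohen \cite{C1} for $p=2$. The odd primary problem is related to the Kervaire invariant in \cite{A2}.

At the prime $2$, work of Campbell, Cohen, Peterson and Selick \cite{CCPS} leaves $S^9$ and $S^{17}$ as the only higher odd spheres for which $\Omega^2S^m\{2\}$ can split. Cohen and Selick \cite{CS} identified $\Omega^2S^9\{2\}$ with $BW_2\times W_4$, where $BW_n$ is Gray's classifying space \cite{G}, and exhibited $W_4$ as a retract of $\Omega^3S^{17}\{2\}$. The complementary factor was determined by Amelotte.

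\begin{theorem}[\cite{A1}]\label{main}
Localized at $2$, the spaces $\Omega^3S^{17}\{2\}$ and $W_4\times\Omega W_8$ are homotopy equivalent.
\end{theorem}

As $\Omega^3S^{17}\{2\}$ is the space of based maps from $S^3\cup_2e^4$ to $S^{17}$, taking homotopy groups gives the following.

\begin{corollary}[\cite{A1}]
If $k\ge4$, then $\pi_k(S^{17};\mathbb{Z}/2\mathbb{Z})$ is the direct sum of the $2$-local groups $\pi_{k-4}(W_4)$ and $\pi_{k-3}(W_8)$.
\end{corollary}

The proof in \cite{A1}, which is the only one we know of, rests on four earlier results:
\begin{enumerate}[label=(\roman*)]
\item Gray's construction of $BW_n$ and its fibrations \cite{G};
\item Richter's solution of Gray's conjecture \cite{R2};
\item a map $\Omega^3S^{17}\{2\}\to\Omega^2S^9\{2\}$ constructed in \cite{CS};
\item a criterion from \cite{CCPS} for a map into $\Omega^2S^9\{2\}$ to be an equivalence, in terms of homology coalgebras over the Steenrod algebra.
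\end{enumerate}
It first decomposes $\Omega^2S^9\{2\}$ and then uses that decomposition to split a fibration $W_4\to\Omega^3S^{17}\{2\}\to\Omega W_8$.

In this note we split a fibration of the same form while assuming none of (i)--(iv). The parts of (i) and (ii) that we need have short direct proofs, given in Lemma \ref{gray} and Section \ref{squaring}. The decomposition of $\Omega^2S^9\{2\}$ and the homological input (iv) are replaced by the fact that an injective self-map of a finite set is surjective. In place of (iii) we use the following statement, where $\sigma:S^{15}\to S^8$ is the Hopf map.

\begin{proposition}\label{extension}
The map $\Sigma\sigma:S^{16}\to S^9$ extends to a map $d:\Omega S^{17}\to S^9$.
\end{proposition}

This is proved by linear algebra in Section \ref{hopf}. As far as we know, it is new, as is the counting argument which completes the proof of Theorem \ref{main} in Section \ref{decomposition}.

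\section{A factorization of the squaring map on $\Omega^2S^{4n+1}$}\label{squaring}

We begin by listing the classical results used in this note; see \cite{J1,J2,W,C2}. Spaces are based and compactly generated. Let $X=S^{2n}$ with $n\ge1$, and let $JX$ be the James construction, the free topological monoid on $X$ with the basepoint as unit. Define $H:JX\to J(X\wedge X)$ and $\mu:JX\wedge JX\to J(X\wedge X)$ by
\[
H(x_1\cdots x_k)=\prod_{i<j}x_i\wedge x_j,\qquad
\mu(x_1\cdots x_k,\,y_1\cdots y_l)=\prod_{i,j}x_i\wedge y_j,
\]
with the factors ordered first by $i$ and then by $j$.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{james} There are equivalences $JX\simeq\Omega\Sigma X$ and $\Sigma JX\simeq\bigvee_{k\ge1}\Sigma X^{\wedge k}$. Consequently, two maps from $JX$ to a loop space are homotopic if their composites with each multiplication map $X^k\to JX$ are homotopic.
\item\label{EHP} The sequence $X\xrightarrow{E}JX\xrightarrow{H}J(X\wedge X)$ is a $2$-local homotopy fibration. Its connecting map $P:\Omega^2S^{4n+1}\to S^{2n}$ restricts to $\pm[\iota_{2n},\iota_{2n}]$ on the bottom cell, and this class has Hopf invariant $\pm2$.
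\item\label{whitehead} On an odd sphere, $2[\iota,\iota]=0$ and $[\iota,[\iota,\iota]]=0$.
\item\label{hopfsplit} The maps $E$ and $\Omega\sigma$ induce an isomorphism $\pi_*(S^7)\oplus\pi_*(\Omega S^{15})\cong\pi_*(\Omega S^8)$.
\item\label{serre} The groups $\pi_k(S^{2n-1})$ are finite for $k>2n-1$. The space $W_n$ is $(4n-4)$-connected and has finite homotopy groups.
\end{enumerate}

The two results of this section are Richter's \cite{R1,R2}, and we prove them in order to keep the argument self-contained. The idea of factoring twice the James--Hopf invariant through the reduced diagonal is his \cite{R1}, building on work of Barratt and of Boardman and Steer \cite{BS}; see also \cite[Section 2]{T}. The use of an evaluation map to define $\phi_n$ goes back to Gray \cite{G}. Selick and Theriault \cite{ST} give an elementary treatment at odd primes.

\begin{lemma}[\cite{R1}]\label{square}
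The pointwise square $H\cdot H:JX\to J(X\wedge X)$ is homotopic to the map $w\mapsto\mu(w,w)$.
\end{lemma}

\begin{proof}
By \ref{james} we may work in the group $[X^k,J(X\wedge X)]$. Writing $a_{ij}$ for the class of $x_i\wedge x_j$, we must show that
\begin{equation}\label{words}
\Big(\prod_{i<j}a_{ij}\Big)^2=\prod_{i,j}a_{ij}.
\end{equation}
The reduced diagonal of $X$ is nullhomotopic, and every permutation of smash factors $X$ has degree one. Hence $a_{ii}=1$ and $a_{ij}=a_{ji}$. The commutator of $a_{ij}$ and $a_{lm}$ is $x_i\wedge x_j\wedge x_l\wedge x_m$ followed by the adjoint of the Whitehead square on $S^{4n+1}$. It is therefore trivial if an index is repeated, and otherwise is an element $c_S$ depending only on the set $S=\{i,j,l,m\}$. By \ref{whitehead}, $c_S^2=1$ and $c_S$ commutes with all the generators $a_{ij}$.

Each side of \eqref{words} contains each generator twice, so it remains to count the factors $c_S$ produced by rearranging one side into the other. For $S=\{i<j<l<m\}$, they come from the three pairs
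\[
(a,b)=(a_{ij},a_{lm}),\quad(a_{il},a_{jm}),\quad(a_{im},a_{jl}).
\]
On the left, each pair occurs in the order $abab$. On the right, they occur in the orders $aabb$, $abab$ and $abba$, respectively. The rearrangement thus contributes $c_S^{1+0+1}=1$.
\end{proof}

\begin{theorem}[\cite{R2}]\label{phi}
Localized at $2$, there is a map $\phi_n:\Omega^2S^{4n+1}\to S^{4n-1}$ such that $E^2\circ\phi_n\simeq2$ and $\phi_n\circ\Omega H\simeq*$.
\end{theorem}

\begin{proof}
Let $F$ be the space of paths $\gamma:[0,1]\to JX$ with $\gamma(0)=*$ and $\gamma(1)\in X$. Any map $G:JX\to J(X\wedge X)$ with $G(X)=*$ induces a map $\widehat G:F\to\Omega J(X\wedge X)$, $\gamma\mapsto G\circ\gamma$. By \ref{EHP}, $\widehat H$ is a $2$-local equivalence, and its restriction to $\Omega JX\subset F$ is $\Omega H$. It therefore suffices to factor $2\circ\widehat H$ through $E^2$ by a map which is constant on $\Omega JX$.

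Let $p_1,p_2:X\to X$ be the two components of the pinch map $X\to X\vee X\subset X\times X$, and extend them multiplicatively to $JX$. Put $G(w)=\mu(p_1w,p_2w)$. Then $G(X)=*$, and $G\simeq H\cdot H$ by Lemma \ref{square} since $p_1$ and $p_2$ are homotopic to the identity. As $[\Sigma X,J(X\wedge X)]=0$, the two maps are also homotopic as maps out of $JX/X$. Hence $2\circ\widehat H\simeq\widehat G$.

Define $\kappa:F\to\Omega JX\wedge X$ by
\[
\kappa(\gamma)=\begin{cases}(p_1\circ\gamma)\wedge p_2\gamma(1)&\text{if }p_1\gamma(1)=*,\\ *&\text{if }p_2\gamma(1)=*.\end{cases}
\]
These two closed sets cover $F$ and the formulas agree on their intersection, so $\kappa$ is continuous. It is constant on $\Omega JX$. The loops
\[
t\longmapsto\mu\big(p_1\gamma(t),\,p_2\gamma(\max\{s,t\})\big),\qquad0\le s\le1,
\]
give a homotopy from $\widehat G$ to $\alpha\circ\kappa$, where $\alpha:\Omega JX\wedge X\to\Omega J(X\wedge X)$ sends $\omega\wedge x$ to the loop $t\mapsto\mu(\omega(t),x)$.

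It remains to factor $\alpha$ through $E^2$. Since $\mu(-,x)$ is the James construction applied to $y\mapsto y\wedge x$, the equivalence in \ref{james} identifies $\alpha$ with the map $\Omega^2S^{2n+1}\wedge S^{2n}\to\Omega^2(S^{2n+1}\wedge S^{2n})$ adjoint to
\[
S^2\wedge\Omega^2S^{2n+1}\wedge S^{2n-2}\wedge S^2\longrightarrow S^{2n+1}\wedge S^{2n-2}\wedge S^2,\qquad
a\wedge\omega\wedge y\wedge b\longmapsto\omega(a)\wedge y\wedge b.
\]
Interchanging $a$ and $b$ is homotopic to the identity. It turns this map into the double suspension of
\[
f:\Omega^2S^{2n+1}\wedge S^{2n}\longrightarrow S^{4n-1},\qquad\omega\wedge y\wedge b\longmapsto\omega(b)\wedge y.
\]
Thus $\alpha\simeq E^2\circ f$, and we take $\phi_n=f\circ\kappa\circ\widehat H^{-1}$.
\end{proof}

\section{An extension of the suspended Hopf map over $\Omega S^{17}$}\label{hopf}

Cohen and Selick \cite{CS} constructed a map $\Omega^2S^{17}\to\Omega S^9$ which is adjoint to $\Sigma\sigma$ on the bottom cell, and showed that it does not come from a fibration over $S^{17}$ with fibre $S^9$ (see also \cite[Section 1]{H}). Such a fibration would provide an action of $\Omega S^{17}$ on $S^9$. We will instead make $JS^{16}$ act on a space $Z$ lying over $S^9$. Nothing is localized in this section.

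Regard $S^9$ as the unit sphere in $\mathbb{C}^5=\mathbb{R}^{10}$, and let $v^\perp\cong\mathbb{R}^9$ denote the real orthogonal complement of $v\in S^9$. Consider pairs $(v,\rho)$, where $\rho$ is a real linear map from $v^\perp$ to the symmetric endomorphisms of $\mathbb{R}^{16}$ such that $\rho(x)^2=|x|^2I$. Then $\rho(x)$ is orthogonal when $|x|=1$, and $\rho(x)$ anticommutes with $\rho(y)$ when $x\perp y$. The group $SO(10)\times O(16)$ acts on such pairs by
\[
(R,g)\cdot(v,\rho)=\big(Rv,\ x\mapsto g\rho(R^{-1}x)g^{-1}\big).
\]
The classical description of the Hopf map by octonions gives one such pair $z_0=(v_0,\rho_0)$. Fix $v_0$, identify $v_0^\perp$ with $\mathbb{R}\oplus\mathbb{O}$ and $\mathbb{R}^{16}$ with $\mathbb{O}^2$, and put
\[
\rho_0(r,u)(a,b)=(ra+ub,\ \bar ua-rb).
\]
For $s=(a,b)\in S^{15}$ we have $\langle\rho_0(x)s,s\rangle=\langle x,\sigma(s)\rangle$, where $\sigma(a,b)=(|a|^2-|b|^2,\,2a\bar b)$ is the Hopf map.

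Let $Z$ be the orbit of $z_0$, a compact space. For $z=(v,\rho)\in Z$ and $s\in S^{15}$, define $w=w(z,s)\in v^\perp$ by
\[
\langle x,w\rangle=\langle\rho(x)s,s\rangle\quad\text{for all }x\in v^\perp.
\]
If $z=(R,g)\cdot z_0$, then $w=R\sigma(g^{-1}s)$. So $w$ is a unit vector, and taking $x=w$ shows that $\rho(w)s=s$.

\begin{lemma}\label{path}
There are matrices $c_t\in O(16)$, depending continuously on $(z,s,t)\in Z\times S^{15}\times[0,\pi]$, with $c_0=I$ and $c_\pi=\rho(w)$.
\end{lemma}

\begin{proof}
For $y\in S^{15}$, let $r_y$ be the reflection in the hyperplane orthogonal to $y$. The map $x\mapsto\rho(x)s$ embeds $v^\perp$ isometrically in $\mathbb{R}^{16}$ and takes $w$ to $s$. Call its image $V_s$. For a unit vector $x\in v^\perp$ orthogonal to $w$, the map $\rho(x)$ interchanges the two eigenspaces of $\rho(w)$. So both have dimension $8$, and the $(-1)$-eigenspace is the orthogonal complement of $s$ in $V_s$. It follows that $\rho(w)r_s$ is $-1$ on $V_s$ and $+1$ on $V_s^\perp$.

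Now write $v^\perp=\mathbb{R}iv\oplus U$, where $U\cong\mathbb{C}^4$ is the Hermitian complement of $v$. Let $L_t\in O(16)$ send $\rho(u)s$ to $\rho(e^{it}u)s$ for $u\in U$, and fix the orthogonal complement of $\rho(U)s$. The preceding paragraph says that
\begin{equation}\label{reflections}
\rho(w)=L_\pi\,r_{\rho(iv)s}\,r_s.
\end{equation}

Choose a unitary basis $u_1,\dots,u_4$ of $U$, and put $A_k=\rho(u_k)\rho(iu_k)$ and $A=\sum_kA_k$. Then $A=\frac12\sum_b\rho(b)\rho(ib)$, where $b$ runs over any real orthonormal basis of $U$. So $A$ is independent of the choice and is continuous in $z$. The $A_k$ are commuting skew-symmetric matrices with square $-I$, and hence $\exp(\pi A/2)=A_1A_2A_3A_4$.

By the anticommutation relations, $\rho(iv)A_1A_2A_3A_4$ is an involution which commutes with every $\rho(x)$. An eigenspace containing a unit vector $y$ therefore contains the $9$-dimensional space $V_y$. There is room for only one such eigenspace in $\mathbb{R}^{16}$, so $\exp(\pi A/2)=\pm\rho(iv)$. Since $r_{-y}=r_y$, equation \eqref{reflections} shows that
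\[
c_t=L_t\,r_{\exp(tA/2)s}\,r_s
\]
has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extension}]
Given $z=(v,\rho)\in Z$ and $s\in S^{15}$, let $R_t\in SO(10)$ rotate the plane spanned by $v$ and $w$ through the angle $t$, from $v$ towards $w$, and fix its complement. On $v^\perp$, the map $R_\pi$ is the reflection reversing $w$. Checking the cases $x=w$ and $x\perp w$ gives $\rho(R_\pi^{-1}x)=-\rho(w)\rho(x)\rho(w)$, and so
\[
(R_\pi,I)\cdot(v,\rho)=(I,c_\pi)\cdot(-v,-\rho).
\]
We may therefore follow the path $(R_t,I)\cdot(v,\rho)$ by the path $(I,c_{\pi-t})\cdot(-v,-\rho)$, with $0\le t\le\pi$ in both. The result is a path in $Z$ from $(v,\rho)$ to $(-v,-\rho)$ which is continuous in $(z,s)$ and whose endpoints do not depend on $s$.

View $S^{16}$ as the unreduced suspension of $S^{15}$, based at the initial cone point. These paths define a map $S^{16}\times Z\to Z$ under which the basepoint acts as the identity, and this extends to an action of the free monoid $JS^{16}$ on $Z$. Let $d:JS^{16}\to S^9$ send a word $y$ to the first coordinate of $y\cdot z_0$. Along the meridian of $S^{16}$ through $s$, the map $d$ traces out
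\[
(\cos t)v_0+(\sin t)\sigma(s),\qquad0\le t\le\pi,
\]
and then remains at $-v_0$. Hence $d|_{S^{16}}\simeq\Sigma\sigma$.
\end{proof}

\section{The splitting of $\Omega^3S^{17}\{2\}$}\label{decomposition}

From now on spheres and their loop spaces are localized at $2$. Write $\phi=\phi_4$, and define $B$ and $\partial$ by the homotopy fibration sequence
\[
\Omega^3S^{17}\xrightarrow{\ \Omega\phi\ }\Omega S^{15}\xrightarrow{\ \partial\ }B\longrightarrow\Omega^2S^{17}\xrightarrow{\ \phi\ }S^{15}.
\]
The first assertion of the next lemma is a case of Gray's theorem \cite{G} that $W_n$ has a classifying space. In this dimension it follows easily from the Hopf fibration.

\begin{lemma}\label{gray}
There is a homotopy fibration $S^7\xrightarrow{E^2}\Omega^2S^9\xrightarrow{\nu}B$, so that $\Omega B\simeq W_4$. Moreover, there is a self-equivalence $\varepsilon$ of $\Omega S^{15}$ such that
\begin{equation}\label{key}
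\partial\circ\varepsilon\simeq\nu\circ\Omega^2d\circ\Omega E^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\phi\circ\Omega H\simeq*$, the map $\Omega H$ lifts to a map $\nu:\Omega^2S^9\to B$. Taking fibres over $\Omega^2S^{17}$ gives a morphism of homotopy fibration sequences
\[
\xymatrix{
\Omega^3S^{17}\ar[r]^-{\Omega P}\ar@{=}[d]&\Omega S^8\ar[r]^-{\Omega E}\ar[d]^h&\Omega^2S^9\ar[r]^-{\Omega H}\ar[d]^\nu&\Omega^2S^{17}\ar@{=}[d]\\
\Omega^3S^{17}\ar[r]^-{\Omega\phi}&\Omega S^{15}\ar[r]^-\partial&B\ar[r]&\Omega^2S^{17}
}
\]
whose middle square is a homotopy pullback. (The usual signs on the two leftmost horizontal maps do not affect the argument.) Put $\varepsilon=h\circ\Omega\sigma$.

As $E^2\circ\phi\simeq2$, the map $\Omega\phi$ has degree $2$ on $\pi_{14}$. By \ref{EHP}, $\Omega P$ sends the generator of $\pi_{14}$ to the adjoint of $\pm2\sigma$, modulo torsion. The left square then shows that $\varepsilon$ has degree $\pm1$ on the bottom cell. Since $H^*(\Omega S^{15};\mathbb{Z}_{(2)})$ is a divided power algebra on one generator, $\varepsilon$ is a homotopy equivalence.

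The composite of $E:S^7\to\Omega S^8$ with $h$ is nullhomotopic by connectivity. By \ref{hopfsplit}, $h_*$ is therefore surjective on homotopy groups with kernel $E_*\pi_*(S^7)\cong\pi_*(S^7)$. So $E$ is the fibre inclusion of $h$, and by the pullback square $\Omega E\circ E=E^2$ is the fibre inclusion of $\nu$.

Finally, the adjoint form of Proposition \ref{extension} is the homotopy $E\circ\sigma\simeq\Omega d\circ E^2$ of maps $S^{15}\to\Omega S^9$. Thus $\partial\circ\varepsilon\simeq\nu\circ\Omega(E\circ\sigma)\simeq\nu\circ\Omega^2d\circ\Omega E^2$.
\end{proof}

Let $j:W_8\to S^{15}$ be the fibre inclusion of $E^2$.

\begin{lemma}\label{null}
The composite $\Omega W_8\xrightarrow{\Omega j}\Omega S^{15}\xrightarrow{\partial}B$ is nullhomotopic.
\end{lemma}

\begin{proof}
It is immediate from \eqref{key} that
\begin{equation}\label{one}
\partial\circ\varepsilon\circ\Omega j\simeq*,
\end{equation}
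so we need only remove $\varepsilon$. The loop map $\Omega^2d$ commutes with squaring. Applying Theorem \ref{phi} with $n=4$ and then with $n=2$, we obtain
\begin{equation}\label{two}
\partial\circ\varepsilon\circ\Omega\phi\simeq\nu\circ\Omega^2d\circ2\simeq\nu\circ2\circ\Omega^2d\simeq\nu\circ E^2\circ\phi_2\circ\Omega^2d\simeq*.
\end{equation}

By \ref{serre}, $\Omega W_8$ has a CW model with finite skeleta and no cells in dimensions $1$ through $27$. Let $K$ be one of these skeleta. The set $[K,\Omega S^{15}]$ is finite, because $\pi_k(\Omega S^{15})$ is finite for $k>14$. Consider the subset
\[
N=\{x\in[K,\Omega S^{15}]:\partial\circ x\simeq*\},
\]
which by exactness is the image of $(\Omega\phi)_*$. The permutation $\varepsilon_*$ of $[K,\Omega S^{15}]$ carries $N$ into itself by \eqref{two}, and hence onto itself by finiteness. So $\varepsilon_*x\in N$ implies $x\in N$. By \eqref{one}, this applies to $x=\Omega j|_K$.

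Thus $\partial\circ\Omega j$ is nullhomotopic on every skeleton. The homotopy classes of maps with this property are parametrized by $\varprojlim^1_K[\Sigma K,B]$, by the Milnor exact sequence \cite[Chapter IX, \S3]{BK}. Since $\Omega B\simeq W_4$, the groups $[\Sigma K,B]$ are finite, so this $\varprojlim^1$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As in \cite{A1}, we compare the fibres of $\phi$, $E^2\circ\phi\simeq2$ and $E^2$. They form a homotopy fibration $B\to\Omega^2S^{17}\{2\}\to W_8$, namely the pullback of $\phi$ along $j$. It continues to the left as
\[
\Omega B\longrightarrow\Omega^3S^{17}\{2\}\longrightarrow\Omega W_8\xrightarrow{\ \partial\circ\Omega j\ }B.
\]
The last map is nullhomotopic by Lemma \ref{null}, so the middle map has a right homotopy inverse. Multiplying this with the fibre inclusion gives a map $\Omega B\times\Omega W_8\to\Omega^3S^{17}\{2\}$ which is an isomorphism on homotopy groups, and hence a homotopy equivalence. By Lemma \ref{gray}, $\Omega B\simeq W_4$.
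\end{proof}

\begin{remark}
The equivalence $\varepsilon$ is defined only after looping $S^{15}$. The argument therefore does not decide Cohen and Selick's conjecture that $\Omega^2S^{17}\{2\}\simeq BW_4\times W_8$.
\end{remark}

\end{document}
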